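\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Solitary Gravity Waves with a Weak Point Vortex]{Solitary Gravity Water Waves with a Weak Point Vortex are Supercritical}
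\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solitary gravity water wave can carry a weak point vortex only if the depth is finite and the wave is supercritical. Nothing is assumed about the amplitude, slope or symmetry of the wave, and the condition on the speed is sharp. In particular, surface tension cannot be removed from the known constructions of slow waves with a point vortex. On infinite depth, a weak vortex cannot even be carried by a wave that fails to decay, and this remains true if the vortex has a small core. The proof continues the Bernoulli condition analytically from the surface down to the vortex.
\end{abstract}

\maketitle

\section{Introduction}

The steady water-wave problem asks for two-dimensional flows with a free surface that look the same at all times to an observer moving at a constant velocity $c$. Among its best known solutions are the solitary waves, whose surface levels out at infinity. When the flow is irrotational and gravity is the only restoring force, one knows where to look for them: They exist on water of finite depth $h$ \cite{AT81}, but only at \emph{supercritical} speeds, meaning that $c^2>gh$. This inequality was first established for waves of elevation \cite{AT81,McL84}, and much later for all solitary waves, even on a shear flow without stagnation \cite{KLW21}. On infinite depth there are none at all \cite{Hur12,IT20}.

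A vortex changes the picture, because it is able to propel itself. Shatah, Walsh and Zeng \cite{SWZ13} constructed slow solitary and periodic waves on infinite depth that carry a weak point vortex, as well as solitary waves with a vortex patch. Varholm \cite{Var16} did the same for solitary waves on finite depth, with a point vortex at any position in the water column. Much has since been learned about such waves: We mention their asymptotics \cite{CWW19}, their stability \cite{VWW20}, waves with a dipole \cite{Le19}, and the recent constructions in \cite{DZ26,SWZh26}. All of these existence results require surface tension.

Far less is known for pure gravity waves. Chen, Varholm, Walsh and Wheeler \cite{CVWW25} showed that at every supercritical speed there is a global curve of solitary waves with a point vortex, along which the vortex emerges from the bed with zero strength. Periodic waves with concentrated vortices were obtained in \cite{WYZ26} with the help of a background shear flow. Both \cite{Var16} and \cite{CVWW25} point out that the \emph{construction} of slow waves depends on surface tension. Whether the waves themselves do has, to our knowledge, remained open. The nonexistence proofs in \cite{Hur12,IT20,KLW21} do not decide this, as they rest on a positivity that the vortex destroys.

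The question is delicate because the expansions in \cite{SWZ13,Var16} still make formal sense when the surface tension is set to zero. This is an instance of the low-speed paradox of Ogilvie \cite{Ogi68}: A slow disturbance is expected to radiate waves that are exponentially small, and hence invisible in every power of the speed. Such waves have been calculated by formal exponential asymptotics, in \cite{CV06} for flow over topography, and by Shelton and Trinh \cite{ST23} for vortices that are held fixed in a stream. Their work is the closest in spirit to ours.

In this paper we answer the question. Let $\gamma$ be the strength of the vortex, and $d$ its distance to the surface. We prove that there is a universal constant $\varepsilon_0>0$ such that every solitary gravity wave with a point vortex and
\[
    \gamma^2\le\varepsilon_0\,gd^3
\]
has finite depth and is supercritical (Theorem~\ref{thm:main}). The wave may be large, steep, overhanging or asymmetric. Together with \cite{CVWW25}, this shows that solitary gravity waves with an arbitrarily weak point vortex exist \emph{if and only if} $c^2>gh$. On infinite depth the obstruction turns out to be local. There is then no steady wave with a weak vortex whatsoever, not even one with ripples at infinity, and the same holds for a concentrated vortex patch or smooth vortex. Long periodic waves are also ruled out.

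Our starting point is Lewy's observation \cite{Lew52} that the Bernoulli condition is a differential equation which can be continued into the fluid. We show that its solution is forced to extend almost down to the vortex, where it converges to a solution of an ``inner'' equation. This equation has no such solution, since its inverse Laplace transform is a Volterra equation with positive terms. The passage to an inner equation goes back to Kruskal and Segur \cite{KS91}, and the use of Laplace transforms on it is standard; see \cite{CCK06}. A rigorous argument of this type, for irrotational waves with small surface tension, is given in \cite{Sun99}. The main difficulties here are that the surface can have stagnation points, and that it is not known to be flat. The latter is overcome by a blow-up argument and a Liouville theorem.

The paper is organized as follows: Section~\ref{sec:formulation} formulates the problem and the main theorem. In Section~\ref{sec:apriori} we derive a priori estimates, which reduce the theorem to the case of slow waves. Section~\ref{sec:setting} sets up the analytic continuation, and the proof is completed in Section~\ref{sec:nonexistence}. The further results for infinite depth are in Section~\ref{sec:deep}. Two auxiliary theorems are proved in Appendix~\ref{app}.

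\section{Formulation}
\label{sec:formulation}

\subsection{Traveling waves with a point vortex}
Consider water of depth $h\in(0,\infty]$, with gravity $g>0$ and no surface tension. In coordinates $z=x+iy$ that follow the wave, the water occupies a fixed domain $\Omega$. It is bounded by the free surface $S$ and, if $h<\infty$, lies above the bed $y=-h$. In order to allow for overhanging profiles, we describe $\Omega$ as the image of
\[
    \Sigma\coloneqq\{\zeta=\xi-i\sigma: 0<\sigma<h\}
\]
under an injective holomorphic map $Z$. We assume that $S=Z(\R)$ is a $C^2$ curve, that $Z(\R-ih)$ is the bed, and that $Z$ is $C^1$ up to $\partial\Sigma$ with $Z'\neq0$.

The velocity field $(u,v)$ has vorticity $-\gamma\delta_{z_0}$, where $z_0\in\Omega$. By reversing time if necessary, we may take $\gamma>0$. The Euler equations then say that $f\coloneqq c-u+iv$ is holomorphic in $\Omega\setminus\{z_0\}$. We require that $f$ is continuous up to $\partial\Omega$, and that
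\begin{align}
    &f\,dz\text{ is real along }\partial\Omega, &&\text{(Kinematic)}\label{eq:kinematic}\\
    &\abs{f}^2+2gy\text{ is constant on }S, &&\text{(Dynamic)}\label{eq:dynamic}\\
    &f(z)=\frac{\gamma}{2\pi i(z-z_0)}+O(z-z_0). &&\text{(Vorticity equation)}\label{eq:vorticity}
\end{align}
The absence of a constant term in \eqref{eq:vorticity} means that the vortex is carried along by the wave. These are the equations of \cite{Var16} with the surface tension set to zero. We write $d\coloneqq\dist(z_0,S)$.

\begin{definition}[Solitary wave]
    A solution of \eqref{eq:kinematic}--\eqref{eq:vorticity} is a \emph{solitary wave} if $c\neq0$, and if $Z'\to1$ and $f\circ Z\to c$ as $\abs{\zeta}\to\infty$ in $\overline\Sigma$.
\end{definition}

The surface of a solitary wave approaches a horizontal line, which we take to be $y=0$. The constant in \eqref{eq:dynamic} is then $c^2$.

\begin{theorem}[Weak vortices require supercritical waves]
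    \label{thm:main}
    There is a universal constant $\varepsilon_0>0$ such that every solitary wave with $\gamma^2\le\varepsilon_0gd^3$ satisfies $h<\infty$ and $c^2>gh$.
\end{theorem}

\begin{remark}
    Whenever $c^2>gh$, there are solitary waves with $\gamma\to0$ and $d\to h$ by \cite[Theorem 1.1]{CVWW25}. The conclusion is therefore sharp. The families with a single point vortex in \cite{SWZ13,Var16} have $\gamma\to0$ and $c\to0$ with the vortex in a fixed position, so they have no counterpart without surface tension.
\end{remark}

\subsection{The conformal formulation}
Both $\gamma^2/(gd^3)$ and $c^2/(gh)$ are invariant under scaling, and we will from now on assume that $h=\pi$ or $h=\infty$. After a translation, $z_0=Z(\zeta_0)$ with $\zeta_0=-i\beta$ and $0<\beta<h$. Define
\[
    q\coloneqq(f\circ Z)Z',\qquad Z_0'\coloneqq Z'(\zeta_0),\qquad e\coloneqq-\frac{iZ''(\zeta_0)}{Z_0'},\qquad\varepsilon\coloneqq\frac{\gamma^2}{g\beta^3}.
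\]

\begin{proposition}[Conformal velocity]
    The number $e$ is real, and
    \begin{equation}
        \label{eq:q}
        \begin{aligned}
            q(\zeta)&=c-\frac{\gamma}{2\pi}\frac{\sin\beta}{\cosh\zeta-\cos\beta}, & c&=\frac{\gamma}{4\pi}(\cot\beta+e) &&\text{if }h=\pi,\\
            q(\zeta)&=c-\frac{\gamma}{\pi}\frac{\beta}{\zeta^2+\beta^2}, & c&=\frac{\gamma}{4\pi}(\beta^{-1}+e) &&\text{if }h=\infty.
        \end{aligned}
    \end{equation}
\end{proposition}
\begin{proof}
    The function $q$ is real on $\partial\Sigma$, tends to $c$, and has a simple pole at $\zeta_0$ with residue $\gamma/(2\pi i)$. Its form follows by reflection and Liouville's theorem. By \eqref{eq:vorticity}, the constant term in its Laurent series at $\zeta_0$ is $\gamma e/(4\pi)$, which gives the formulas for $c$.
\end{proof}

On the real axis we put $Y\coloneqq\im Z$ and $T\coloneqq\abs{f\circ Z}^2$, so that
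\begin{equation}
    \label{eq:T}
    T\abs{Z'}^2=q^2,\qquad T'=-2gY'=ig(Z'-\overline{Z'}).
\end{equation}
Eliminating $\overline{Z'}$, we arrive at a form of Lewy's equation,
\begin{equation}
    \label{eq:lewy}
    TT'=ig\left(TZ'-\frac{q^2}{Z'}\right),
\end{equation}
whose coefficients make sense inside the fluid.

Two further facts will be used. Since $\im(Z-\zeta)$ is bounded, harmonic, and zero on the bed, Poisson's formula gives
\begin{equation}
    \label{eq:rep}
    Z'(\zeta)-1=-\frac1\pi\int_\R p(\zeta-t)Y(t)\,dt,\qquad
    p(\zeta)\coloneqq\begin{cases}(2\sinh(\zeta/2))^{-2}&h=\pi,\\ \zeta^{-2}&h=\infty.\end{cases}
\end{equation}
Moreover, reflection in the bed extends $Z$ to an injective map on $0<\sigma<2h$. The theorems of Bieberbach and Koebe \cite[Section 1.3]{Pom92} therefore imply that
\begin{equation}
    \label{eq:koebe}
    \abs{Z''/Z'}\le4/\sigma\quad\text{in }\Sigma,\qquad\abs{e}\le4/\beta,\qquad d\le4\beta\abs{Z_0'}.
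\end{equation}
Unless otherwise stated, the constants implied by $\lesssim$ do not depend on the wave, and $\norm{\cdot}$ is the norm on $L^2(\R)$.

\section{A priori estimates}
\label{sec:apriori}

Even the steepest wave is nearly flat when it is viewed from a depth of many local wavelengths $q^2/g$. The following lemma makes this precise.

\begin{lemma}[Interior estimate]
    \label{lem:interior}
    For $\zeta=\xi-i\sigma\in\Sigma$ we have
    \begin{equation}
        \label{eq:interior}
        \abs*{Z'(\zeta)-1-\frac{Y(\xi)}{h}}\lesssim\left(\frac{q(\xi)^2}{g\sigma}\right)^{1/3}+\varepsilon^{1/3}.
    \end{equation}
\end{lemma}
\begin{proof}
    It follows from \eqref{eq:T} and \eqref{eq:q} that
    \begin{equation}
        \label{eq:lipschitz}
        \abs{(T^{3/2})'}\le3g\abs{q}\quad\text{on }\R,\qquad\abs{q-c}+\beta\abs{q'}\lesssim\gamma/\beta\quad\text{for }\abs{\sigma}\le\beta/2.
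    \end{equation}
    Since $\abs{T_1-T_2}\le\abs{T_1^{3/2}-T_2^{3/2}}^{2/3}$, an integration gives
    \begin{equation}
        \label{eq:holder}
        \abs{Y(\xi+t)-Y(\xi)}\lesssim\left(\frac{q(\xi)^2t^2}{g}\right)^{1/3}+\varepsilon^{1/3}\beta\min\left(\abs{t/\beta}^{4/3},\abs{t/\beta}^{2/3}\right).
    \end{equation}
    Replacing $Y(t)$ by $Y(t)-Y(\xi)$ in \eqref{eq:rep} subtracts $Y(\xi)/h$ from both sides. The result now follows from $\abs{p(\zeta-t)}\lesssim\abs{\zeta-t}^{-2}$.
\end{proof}

\subsection{Exact identities on finite depth}
In this subsection $h=\pi$. By \eqref{eq:vorticity}, the function $f^2$ has no residue. Thus $q^2/Z'$ has the principal part $\varkappa(\zeta-\zeta_0)^{-2}$, where $\varkappa\coloneqq-\gamma^2/(4\pi^2Z_0')$. The function
\[
    E(\zeta)\coloneqq\varkappa\,p(\zeta+i\beta)+\overline\varkappa\,p(\zeta-i\beta)
\]
has the same principal part, is real on $\partial\Sigma$, and decays exponentially. The residue theorem shows that
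\begin{equation}
    \label{eq:Ehat}
    \re\int_\R E(\xi)e^{-ik\xi}\,d\xi=\frac{\gamma^2}{2\pi}\re\left(\frac1{Z_0'}\right)\frac{k\cosh(k(\pi-\beta))}{\sinh(\pi k)}.
\end{equation}

Now $q^2/Z'-E-c^2$ is holomorphic in $\Sigma$, real on the bed, and vanishes at infinity. On the surface $q^2/Z'=(c^2-2gY)\overline{Z'}$, so its imaginary part there is $(gY^2-c^2Y)'$. It is therefore given by the right-hand side of \eqref{eq:rep}, with $gY^2-c^2Y$ in place of $Y$. On the bed we have $Z'=1+K*Y$, where $K(\xi)\coloneqq\sech^2(\xi/2)/(4\pi)$, and we obtain
\begin{equation}
    \label{eq:bed}
    gK*(Y^2)=\frac{(q-cZ')^2}{Z'}-E+2c(q-c)\qquad\text{on the bed}.
\end{equation}
This is a version of the flow force identity used in \cite{KLW21}. Next, let $G$ map a function on the surface to the upward derivative of its bounded harmonic extension that vanishes on the bed. The symbol of $G$ is $k\coth(\pi k)$. Taking real parts on the surface gives a forced Babenko equation \cite{Bab87},
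\begin{equation}
    \label{eq:babenko}
    2(c^2G-g)Y=g\left(2YGY+G(Y^2)\right)+E\qquad\text{on }\R.
\end{equation}

\begin{proposition}[Integral identities]
    \label{prop:identities}
    If $c^2<g\pi$, then
    \begin{equation}
        \label{eq:cosh}
        g\int_\R Y^2\cosh\xi\,d\xi=\frac{\gamma^2}{2\pi}\left[\left(1-\re\frac1{Z_0'}\right)\cos\beta+e\sin\beta\right],
    \end{equation}
    while if $c^2=g\pi$, then
    \begin{equation}
        \label{eq:critical}
        g\int_\R Y^2\,d\xi\le-\frac{\gamma^2}{2\pi}\re\frac1{Z_0'}.
    \end{equation}
\end{proposition}
\begin{proof}
    Suppose that $c^2<g\pi$. Since $K$ is positive with integral $1/\pi$, we have $(K*Y)^2\le K*(Y^2)/\pi$. For large $\abs\xi$, the first term on the right of \eqref{eq:bed} is thus at most $\vartheta gK*(Y^2)+O(e^{-2\abs\xi})$ for some $\vartheta<1$. Hence $K*(Y^2)=O(e^{-\abs\xi})$, with constants depending on the wave. As $\xi\to\pm\infty$, the kernel $e^{\abs\xi}K(\xi-t)$ increases to $e^{\pm t}/\pi$. Monotone convergence shows that $Y^2\cosh\xi$ is integrable, which in turn gives $K*Y=o(e^{-\abs\xi/2})$. Multiplying \eqref{eq:bed} by $e^{\abs\xi}$ and letting $\xi\to\pm\infty$, we find
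    \[
        \frac g\pi\int_\R e^{\pm t}Y(t)^2\,dt=2\re(\varkappa e^{\mp i\beta})+\frac{2c\gamma}{\pi}\sin\beta.
    \]
    The average of these two identities is \eqref{eq:cosh}, by \eqref{eq:q}.

    Suppose instead that $c^2=g\pi$. Let $\chi_n\coloneqq\chi(\cdot/n)$, where $\chi\ge0$ is a test function equal to one near the origin. For $V=Y$ and $V=Y^2$, Green's identities applied to the bounded harmonic extension of $V$ give
    \[
        \int\chi_n(\pi GV-V)\,d\xi=O(1/n),\qquad\int\chi_nVGV\,d\xi\ge-O(1/n).
    \]
    Testing \eqref{eq:babenko} with $\chi_n$ therefore yields $\frac g\pi\int\chi_nY^2+\int\chi_nE\le O(1/n)$. Let $n\to\infty$ and use \eqref{eq:Ehat} at $k=0$.
\end{proof}

\subsection{Weak vortices}
We will prove Theorem~\ref{thm:main} by contradiction. \emph{From here until the end of Section~\ref{sec:nonexistence}, we consider a sequence of solitary waves with $\gamma^2/(gd^3)\to0$, which either all have $h=\infty$, or all have $h=\pi$ and $c^2\le g\pi$.} The index is suppressed, limits are taken along the sequence, and we pass to subsequences and discard finitely many terms freely.

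\begin{proposition}[Flatness in the interior]
    \label{prop:weak}
    We have $\varepsilon\to0$, $\beta e\to0$ and $\sup\abs{Y}/h\to0$, while $Z'\to1$ uniformly for $\sigma\ge\beta/2$. If $h=\pi$, then $c^2<g\pi$. If in addition $\beta\ge\pi/4$, then $\norm{Y\sqrt{\cosh\xi}}\lesssim\gamma^2/g$ and
    \begin{equation}
        \label{eq:lower}
        \abs{Z'-1}+\abs{Z''}+\abs{Z'''}\lesssim\frac{\gamma^2}{g}e^{-\abs\xi/2}\qquad\text{for }\pi/2\le\sigma\le\pi.
    \end{equation}
\end{proposition}
\begin{proof}
    If $h=\infty$ or $\beta\le\pi/2$, then $c^2\lesssim\gamma^2/\beta^2=\varepsilon g\beta$ by \eqref{eq:q} and \eqref{eq:koebe}. Otherwise $c^2\lesssim g\beta$. On finite depth we also have $-h\le Y\le c^2/(2g)\le h$. Lemma~\ref{lem:interior} thus gives $\abs{Z_0'}\lesssim1+\varepsilon^{1/3}$, while
    \begin{equation}
        \label{eq:eps}
        \varepsilon\le64\abs{Z_0'}^3\frac{\gamma^2}{gd^3}
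    \end{equation}
    by \eqref{eq:koebe}. Hence $Z_0'$ is bounded and $\varepsilon\to0$.

    On infinite depth, Lemma~\ref{lem:interior} now shows that $Z'\to1$ for $\sigma\ge\beta/2$. On finite depth, Proposition~\ref{prop:identities} and \eqref{eq:eps} give
    \[
        \norm{Y}^2\lesssim\varepsilon\beta^3(1+1/\abs{Z_0'})=o(\beta^3).
    \]
    Since $\abs{Z'-1}\lesssim\sigma^{-3/2}\norm Y$ by \eqref{eq:rep}, we reach the same conclusion. In either case $\beta e\to0$ by Cauchy's estimate.

    Let $h=\pi$. The functions $Y$ are equicontinuous by \eqref{eq:holder}, so they tend to zero uniformly. As $Z_0'\to1$, the inequality \eqref{eq:critical} is impossible, and so $c^2<g\pi$. If $\beta\ge\pi/4$, then \eqref{eq:rep} bounds the bracket in \eqref{eq:cosh} by a multiple of $\norm Y$. This gives the weighted estimate for $Y$, and \eqref{eq:lower} follows from \eqref{eq:rep}.
\end{proof}

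At speeds that are not small, the radiation from the vortex is visible in the linear theory.

\begin{proposition}[The waves are slow]
    \label{prop:slow}
    We have $\sup_\R q^2/(g\beta)\to0$.
\end{proposition}
\begin{proof}
    By \eqref{eq:lipschitz} it is enough to show that $c^2/(g\beta)\to0$. Suppose that this quantity is bounded below. Then \eqref{eq:q} and $\varepsilon\to0$ force $h=\pi$ and $\beta\to\pi$, with
    \begin{equation}
        \label{eq:nearbed}
        c<0,\qquad\gamma=(4\pi+o(1))\abs c(\pi-\beta).
    \end{equation}
    Scale the velocities so that $\abs c=1$. Then $g>1/\pi$ is bounded and $\gamma\to0$.

    On the surface, $q/c-1$ is $O(\gamma^2)$ in both $L^2$ and $L^\infty$, while $\norm Y\lesssim\gamma^2$ and $Y\to0$ uniformly. Therefore $\log\abs{Z'}=\log\abs q-\frac12\log(1-2gY)$ is bounded, and is $O(\gamma^2)$ in $L^2$. Since $\log Z'$ is bounded in $\Sigma$ and real on the bed, its imaginary part on the surface is obtained from its real part by the multiplier $i\tanh(\pi k)$. It follows that $Z'-1=GY+iY'$ satisfies $\norm{Z'-1}\lesssim\gamma^2$.

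    Choose $k>0$ with $k\coth(\pi k)=g$, and note that $k$ is bounded. The Fourier transforms of all terms in \eqref{eq:babenko} are continuous, because $Y\in L^1\cap H^1$. At $k$, that of the left-hand side vanishes, and that of the quadratic terms is $O(\norm Y\norm{GY}+\norm Y^2)=O(\gamma^4)$. But that of $E$ is at least a fixed multiple of $\gamma^2$, by \eqref{eq:Ehat}. This is a contradiction.
\end{proof}

\section{Complex-analytic setting}
\label{sec:setting}

We now prepare for the continuation of \eqref{eq:lewy}, working in the right half $\Sigma_+\coloneqq\Sigma\cap\{\xi>0\}$. The left half can be treated by reflecting the wave in a vertical line.

By \eqref{eq:q}, $q$ is a real M\"obius function of $\cosh\zeta$ or of $\zeta^2$, each of which maps $\Sigma_+$ onto the lower half-plane. We find that $\im q<0$ in $\Sigma_+$, and that $q$ has exactly one zero on $\partial\Sigma_+$. If $h=\pi$, then
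\[
    q(0)=\frac{\gamma}{8\pi}\left(2e-3\cot\frac\beta2-\tan\frac\beta2\right),\qquad q(-i\pi)=\frac{\gamma}{8\pi}\left(2e+\cot\frac\beta2+3\tan\frac\beta2\right),
\]
so that $q(0)<0<q(-i\pi)$ since $\beta e\to0$. Similarly $q(0)<0<c$ if $h=\infty$. Hence $q$ has no zero on the imaginary axis, and there are two possibilities:
\begin{enumerate}[(i)]
    \item If $c>0$, there are simple zeros $\pm\xi_*$ on the surface. We put $I\coloneqq(-\xi_*,\xi_*)$.
    \item If $c<0$, the zeros are on the bed, and we put $I\coloneqq\R$. In this case $h=\pi$ and $\beta\ge\pi/4$.
\end{enumerate}

The natural variable for \eqref{eq:lewy} is the phase of a short ripple,
\[
    \tau(\zeta)\coloneqq g\int_{\zeta_0}^\zeta\frac{d\zeta'}{q(\zeta')^2},
\]
which is the ``singulant'' of \cite{CV06,ST23}. It is imaginary on the imaginary axis, and maps $I$ onto a line $\R+ib$. Here $b=g\int_0^\beta q(-i\sigma)^{-2}\,d\sigma$, and $b\to\infty$ by \eqref{eq:lipschitz} and Proposition~\ref{prop:slow}. Define
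\[
    (\lambda,\delta)\coloneqq\begin{cases}(\infty,0)&c>0,\\(g\pi/c^2-b,\ \gamma^2/g)&c<0,\end{cases}\qquad\mu\coloneqq\min(1,\lambda^2).
\]
Then $\delta\to0$. Also $\lambda>0$, because $\abs q>\abs c$ on the axis above the vortex when $c<0$. We will use the sets
\[
    \Q\coloneqq\{\re\tau>0,\ -\lambda<\im\tau<b\},\qquad\W_R\coloneqq\{\tau\in\overline\Q:\re\tau+\im\tau\ge R\}
\]
for $R\ge1$, and refer to their horizontal sides as the top and the bottom.

\begin{lemma}[The phase variable]
    \label{lem:phase}
    The function $\tau$ has a holomorphic right inverse $\psi\colon\Q\to\Sigma_+$, which takes the top to $I$, the bottom (if any) to the bed, and the segment $(0,ib]$ to the axis above the vortex. Both $\psi$ and $L\coloneqq\log(-q\circ\psi)$ extend by reflection to the disk of radius $\abs\tau/2$ about any $\tau\in\W_1$. The function $A\coloneqq2L'$ satisfies
    \begin{equation}
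        \label{eq:A}
        \abs{A}+\abs{\tau A'}\lesssim\frac1{\abs\tau}\min\left(1,\frac{\lambda^2}{\abs\tau^2}\right)\lesssim\frac{\mu}{\abs\tau}\qquad\text{on }\W_1.
    \end{equation}
\end{lemma}
\begin{proof}
    For $r>0$, follow the vector field $-iq^2/g$ from the point of $I$ where $\tau=r+ib$. At time $t$ we have $\tau=r+i(b-t)$. The trajectory therefore avoids the imaginary axis and a neighborhood of $\zeta_0$, and has bounded speed. It cannot return to the surface, where the field points down except at equilibria. Thus it exists until it meets the bed, if it ever does.

    On each component of $\{q\neq0\}$ on the right half of the bed, $\im\tau$ is constant. Such a component can only be met transversally, and at one particular time. By continuous dependence, the set of $r$ for which it is met is both open and closed. If $c>0$ and $r$ is large, then the trajectory starts so close to the equilibrium $\xi_*$ that it is still near $\xi_*$ at that time. Hence no trajectory meets the bed. If $c<0$ and $r$ is large, then $q$ is close to $c$ along the trajectory, which meets the unbounded component at a time tending to $g\pi/c^2$ as $r\to\infty$. Hence all trajectories do so, at the time $g\pi/c^2=b+\lambda$. The position at time $t$ defines $\psi(r+i(b-t))$, and $\psi$ is holomorphic because $\tau'\neq0$.

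    We have $0<\im L<\pi$ in $\Q$, and $L$ is real on the top, on the bottom, and on $(0,ib]$. Repeated reflection extends $\psi$ and $L$ to the plane slit along
    \[
        i(-\infty,0]\cup i[2b,\infty)\quad\text{if }\lambda=\infty,\qquad i[-2\lambda,0]+2i(b+\lambda)\Z\quad\text{if }\lambda<\infty,
    \]
    with $\abs{\im L}<\pi$. A point $\tau\in\W_1$ is at distance at least $\abs\tau/\sqrt2$ from the slits. If $\lambda<\infty$, then the maximum principle gives
    \[
        \im L\le\abs*{\arg\left(1+\frac{\lambda^2}{(\tau+i\lambda)^2}\right)}\lesssim\frac{\lambda^2}{\abs{\tau+i\lambda}^2}\qquad\text{in }\Q,
    \]
    since the middle expression is harmonic, positive, and equal to $\pi$ on $(-i\lambda,0)$. After reflection, $\abs{\im L}$ is bounded by a multiple of $\lambda^2$ divided by the squared distance to the nearest midpoint of a slit. In all cases we thus have $\abs{\im L}\lesssim\min(1,\lambda^2/\abs\tau^2)$ on the disk of radius $\abs\tau/2$ about $\tau$. Interior estimates for harmonic functions now give \eqref{eq:A}.
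\end{proof}

From here on we write $Z'$ also for $Z'\circ\psi$, and similarly for $q$ and $T$. The substitution $T=q^2N$ turns \eqref{eq:lewy} into
\begin{equation}
    \label{eq:N}
    NN_\tau+AN^2=i\left(NZ'-\frac1{Z'}\right).
\end{equation}
This equation holds along the top with $N=T/q^2=\abs{Z'}^{-2}$.

\begin{lemma}[Interior estimate in the phase variable]
    \label{lem:tauinterior}
    Uniformly for $\tau\in\W_1$ with $\im\tau<b$, we have
    \[
        \abs{Z'-1}\lesssim\min(b-\im\tau,\abs\tau)^{-1/3}+o(1).
    \]
\end{lemma}
\begin{proof}
    Write $\psi(\tau)=\xi-i\sigma$. By Proposition~\ref{prop:weak} we may assume that $\sigma\le\beta/2$. The function $-\im\psi$ is positive and harmonic on the disk of radius $D\coloneqq\min(b-\im\tau,\abs\tau/2)$ about $\tau$. Hence $\abs{q(\xi-i\sigma)}^2/g=\abs{\psi'(\tau)}\le2\sigma/D$. Together with \eqref{eq:lipschitz} this gives $q(\xi)^2/(g\sigma)\lesssim1/D+\varepsilon$, and we can apply Lemma~\ref{lem:interior}.
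\end{proof}

Perturbations of a solution of \eqref{eq:N} behave like $e^{i\tau}$, so continuing it downwards from the surface is violently unstable. We instead construct a solution from below, and then show that it has no choice but to agree with $T/q^2$. For $\tau\in\W_R$, consider the ray
\[
    \tau_t\coloneqq\tau+te^{-i\pi/4},\qquad0\le t\le t_1,
\]
where $t_1$ is the time at which it reaches the bottom, with $t_1=\infty$ if $c>0$. The ray stays in $\W_R$, and $\abs{\tau_t}\ge\abs\tau/\sqrt2$.

\begin{proposition}[Continuation]
    \label{prop:continuation}
    There are universal constants $\delta_0>0$ and $R_0\ge1$ with the following property. Suppose that $R\ge R_0$, and that $\abs{Z'-1}\le\delta_0$ on $\W_R$. Then $T/q^2$ extends from the top to a continuous function $N$ on $\W_R$, which is a holomorphic solution of \eqref{eq:N} in the interior. It satisfies $\abs{N-1}\le1/8$ and
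    \begin{equation}
        \label{eq:Nbound}
        \abs{N(\tau)-1}\lesssim\frac\mu{\abs\tau}+\delta+\int_0^{t_1}e^{-t/4}\abs{Z'(\tau_t)-1}\,dt.
    \end{equation}
\end{proposition}
\begin{proof}
    In terms of $m\coloneqq(N^2-1)/2$, equation \eqref{eq:N} reads $m_\tau=im+F(\tau,m)$, where
    \[
        \abs{F(\tau,0)}\lesssim\abs{Z'-1}+\abs A,\qquad\abs{F_m}\lesssim\abs m+\abs{Z'-1}+\abs A.
    \]
    Fix $\delta_1>0$ so small that $\abs{F_m}\le1/4$ and $\abs{N-1}\le1/8$ whenever $\abs m$, $\abs{Z'-1}$ and $\abs A$ are at most $\delta_1$. We take $\delta_0$ and $1/R_0$ to be much smaller than $\delta_1$. Along a ray, the equation is equivalent to
    \begin{equation}
        \label{eq:duhamel}
        m(\tau)=e^{i(\tau-\tau_{t_1})}m(\tau_{t_1})-e^{-i\pi/4}\int_0^{t_1}e^{i(\tau-\tau_t)}F(\tau_t,m(\tau_t))\,dt,
    \end{equation}
    where the first term is omitted if $t_1=\infty$. Since $\abs{e^{i(\tau-\tau_t)}}=e^{-t/\sqrt2}$, Gr\"onwall's inequality shows that a solution with $\abs m\le\delta_1$ obeys
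    \begin{equation}
        \label{eq:gronwall}
        \abs{m(\tau)}\le e^{-t_1/4}\abs{m(\tau_{t_1})}+\int_0^{t_1}e^{-t/4}\abs{F(\tau_t,0)}\,dt.
    \end{equation}

    \emph{The case $c>0$.} The right-hand side of \eqref{eq:duhamel} is a contraction on the continuous functions on $\W_R$ that are holomorphic in the interior and bounded by $\delta_1$. Its fixed point gives a solution $N$ of \eqref{eq:N}, and \eqref{eq:Nbound} follows from \eqref{eq:gronwall} and \eqref{eq:A}.

    By continuity, $q^2N$ solves \eqref{eq:lewy} along the part of $I$ that corresponds to the top. Put $\nu\coloneqq q^2N/T-1$ there, so that $\abs\nu\le1/2$. Subtracting the equations for $q^2N$ and $T$ gives
    \[
        (1+\nu)\nu'=\nu\,\frac{igZ'-(2+\nu)T'}{T}.
    \]
    If $\nu$ does not vanish identically, it vanishes nowhere. Since $\re(igZ')=T'/2$, we then have
    \begin{equation}
        \label{eq:action}
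        \left(\log\abs\nu+\re\nu\right)'=-\left(\frac32+\re\nu\right)\frac{T'}{T}.
    \end{equation}
    Near $Z(\xi_*)$ the surface is a $C^2$ graph, so $T$ is a $C^2$ function of $x$. It has a nondegenerate zero there, by \eqref{eq:T}. Thus $T$ decreases monotonically to zero as $\xi\uparrow\xi_*$, and \eqref{eq:action} makes $\log\abs\nu$ tend to infinity. This is absurd, and so $\nu=0$.

    \emph{The case $c<0$.} Now $\Q$ has finite height. As $\re\tau\to\infty$ for a fixed wave, we have $Z'\to1$ and $A\to0$ uniformly, and $T/q^2\to1$ on the top. Picard iteration along segments issuing from the top therefore extends $T/q^2$ to a solution $N$ on the part of $\overline\Q$ where $\re\tau$ is large, with $N\to1$ at infinity.

    We continue $N$ to the left along the bottom, where $\tau=r-i\lambda$ with $r\ge R+\lambda$, and where $Z'$ and $A$ are real. Put
    \[
        M\coloneqq NZ'^2,\qquad B\coloneqq A-2(\log Z')_\tau,\qquad P\coloneqq(M-1)e^{M-1}.
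    \]
    Then \eqref{eq:N} becomes $MM_\tau+BM^2=iZ'^3(M-1)$, and with $\tilde B\coloneqq B/Z'^3$ we get
    \begin{equation}
        \label{eq:neutral}
        (P+i\tilde B)_\tau=iZ'^3(P+i\tilde B)+i\tilde B_\tau-B\left(M^2e^{M-1}-1\right).
    \end{equation}
    By \eqref{eq:A} we have $\int_r^\infty\abs A\lesssim1$ and $\int_r^\infty\abs{A'}\lesssim\mu/r$ along the bottom. The first bound implies that $q^2\lesssim c^2\lesssim g$ there. Since $(\log Z')_\tau=q^2Z''/(gZ')$, it follows from \eqref{eq:lower} that
    \[
        \int_r^\infty\abs B\lesssim1,\qquad\int_r^\infty\abs{\tilde B_\tau}\lesssim\frac\mu r+\delta.
    \]
    The first term on the right of \eqref{eq:neutral} does not change the modulus of $P+i\tilde B$. The last is $O(\abs{BP})$ as long as $\abs{M-1}\le1/2$. As $P$ and $\tilde B$ vanish at infinity, Gr\"onwall's inequality gives $\abs P\lesssim\mu/r+\delta$. Hence $N$ continues along the whole bottom of $\W_R$, with $\abs{N-1}\lesssim\mu/r+\delta$.

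    Finally, we continue $N$ up each ray. By \eqref{eq:gronwall} it stays in the region $\abs m<\delta_1$, and satisfies \eqref{eq:Nbound}. Being the continuation of one holomorphic solution along a continuous family of paths, $N$ is holomorphic in the interior of $\W_R$. It agrees with $T/q^2$ on the top when $\re\tau$ is large, and hence on the entire top by uniqueness for \eqref{eq:N}.
\end{proof}

\begin{remark}
    Equation \eqref{eq:action} says that the amplitude of a ripple grows like $T^{-1/2}$ as it approaches a stagnation point. This is why no information from infinity is needed when $c>0$.
\end{remark}

By Lemma~\ref{lem:tauinterior}, we can increase $R_0$ so that
\begin{equation}
    \label{eq:below}
    \abs{Z'-1}\le\delta_0\qquad\text{on }\W_{R_0}\cap\{\im\tau\le b-R_0\}.
\end{equation}

\section{Nonexistence}
\label{sec:nonexistence}

\subsection{Flatness of the surface}
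Before we can use Proposition~\ref{prop:continuation}, we must extend \eqref{eq:below} up to the top. That is, we have to exclude steep ripples of wavelength $q^2/g$. We do this by magnifying them.

\begin{lemma}[Blow-up]
    \label{lem:blowup}
    For each wave, pick a point $\tau_1=r+ib$ with $r\ge0$ at which $T/q^2\le2$. Put $\xi_1\coloneqq\psi(\tau_1)$, $\ell\coloneqq q(\xi_1)^2/g$ and
    \[
        \hat T(t)\coloneqq\frac{T(\xi_1+\ell t)}{q(\xi_1)^2},\qquad\hat W(w)\coloneqq Z'(\xi_1+\ell w).
    \]
    Then $(\psi(\tau_1+w)-\xi_1)/\ell\to w$ locally uniformly. Along a subsequence, $\hat T\to T_\infty$ locally uniformly on $\R$, and $\hat W\to W$ locally uniformly in the lower half-plane. The pair $(T_\infty,W)$ is a limit flow in the sense of Definition~\ref{def:limit}. Near any real point where $T_\infty>0$, the convergence of $\hat W$ is uniform up to the real axis.
\end{lemma}
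\begin{proof}
    By \eqref{eq:lipschitz} and Proposition~\ref{prop:slow}, we have $\ell/\beta\to0$, and the holomorphic functions $\hat q(w)\coloneqq q(\xi_1+\ell w)/q(\xi_1)$ tend to one locally uniformly. This proves the claim about $\psi$. The rescaled functions satisfy \eqref{eq:T} and the first bound in \eqref{eq:lipschitz} with $g=1$. We may therefore assume that $\hat T\to T_\infty$, where $T_\infty^{3/2}$ is Lipschitz.

    Replace $Y(t)$ by $Y(t)-Y(\xi_1)$ in \eqref{eq:rep}. By \eqref{eq:holder}, the part of the integral where $\abs{t-\xi_1}>R\ell$ is $O(R^{-1/3})+o(1)$ for large $R$. Since $Y/h\to0$, we conclude that $\hat W$ converges to the function $W$ in \eqref{eq:W}.

    Write $w=\xi-i\sigma$. Lemma~\ref{lem:interior} gives $\abs{\hat W-1}\lesssim\sigma^{-1/3}+o(1)$ on bounded sets, so that $\abs{\hat W-1}\le1/2$ at some universal depth $\sigma_0$. Integrating \eqref{eq:koebe} from this depth, we get $\abs{\hat W}^{\pm1}\lesssim\sigma^{-4}$ for $\sigma\le\sigma_0$. Now apply the maximum principle to $((w-t)^2-1)^4/\hat W(w)$ on the rectangle $\abs{\xi-t}\le1$, $0\le\sigma\le\sigma_0$. Since $\abs{1/\hat W}=\hat T^{1/2}/\abs{\hat q}$ on the real axis, this yields
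    \begin{equation}
        \label{eq:invW}
        \abs{1/\hat W(t-i\sigma)}\lesssim1+\sup_{[t-1,t+1]}\hat T^{1/2}\qquad\text{for }0\le\sigma\le\sigma_0.
    \end{equation}
    Near a point where $T_\infty>0$, the same argument on a narrower rectangle bounds $\hat W$ itself. There $\hat T$ is uniformly Lipschitz by \eqref{eq:T}, and hence so is $\log\abs{\hat W}$ on the real axis. Thus $\log\hat W$ is uniformly H\"older continuous up to the real axis, which proves the last claim.

    Finally, by \eqref{eq:T}, the imaginary part of $\hat q^2/\hat W+\hat W-2$ on the real axis is the derivative of $(\hat T-1)^2/4$. Let $\hat U$ be the imaginary part of a primitive, normalized to equal $(\hat T-1)^2/4$ on $\R$. By \eqref{eq:invW} we have $\abs{\nabla\hat U}=O(\sigma^{-1/3})$ on bounded sets. So $\hat U$ converges to a harmonic function $U$, which has the boundary values $(T_\infty-1)^2/4$ and satisfies $\abs{\nabla U}=\abs{W-1}^2/\abs W$. This gradient is $O(\sigma^{-2/3})$ for $\sigma\ge\sigma_0$, and $O(\sigma^{-1/3}+\abs\xi^{1/3})$ for $\sigma\le\sigma_0$. Hence $U=O(1+\abs w^{1/3})$, and $U$ is the Poisson integral of its boundary values.
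\end{proof}

\begin{proposition}[Flatness up to the surface]
    \label{prop:flat}
    We have $\abs{Z'-1}\le\delta_0$ on all of $\W_{R_0}$.
\end{proposition}
\begin{proof}
    For $r\in\R$, let $\Theta(r)$ be the value of $\abs{T/q^2-1}$ at $r+ib$. We first claim that there are constants $\Theta_0\in(0,1/2)$ and $R_1>0$ such that, for all $r\ge0$ and all but finitely many of the waves,
    \begin{equation}
        \label{eq:epsreg}
        \Theta\le\Theta_0\text{ on }[r-R_1,r+R_1]\implies\abs{Z'-1}\le\delta_0\text{ on }r+i[b-R_0,b].
    \end{equation}
    Otherwise, we could choose points at which the conclusion fails, although $\Theta\to0$ on longer and longer intervals about them. Lemma~\ref{lem:blowup} would then give $T_\infty\equiv1$, and hence $W\equiv1$, with convergence up to the real axis. This is a contradiction.

    In view of \eqref{eq:below}, it remains to show that $\Theta<\Theta_0$ on $\R$. As $r\to\pm\infty$, the limit of $\Theta$ is zero if $c<0$. If $c>0$, it is $\abs{\abs{Z'(\pm\xi_*)}^{-2}-1}$, which is $o(1)$ by Lemma~\ref{lem:interior} because $q(\pm\xi_*)=0$. If the claim fails we can therefore, after a reflection, find a largest $r\ge0$ with $\Theta(r)=\Theta_0$. By \eqref{eq:below} and \eqref{eq:epsreg}, Proposition~\ref{prop:continuation} applies with $R=r+R_1+b$. The resulting function $N$ is real on the top, and so extends across it by reflection.

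    Apply Lemma~\ref{lem:blowup} at $\tau_1=r+ib$, so that $\abs{T_\infty(0)-1}=\Theta_0$. By Montel's theorem, a subsequence of the functions $N(\tau_1+w)$ converges in the sector $\abs{\arg(w-R_1)}<\pi/4$. The limit is a bounded holomorphic extension of $T_\infty$. In the lower half of the sector it solves
    \[
        T_\infty T_\infty'=i(T_\infty W-1/W),
    \]
    since $A\to0$ by \eqref{eq:A}. At infinity along the ray $\arg(w-R_1)=-\pi/8$ we have $W\to1$, and $T_\infty'\to0$ by Cauchy's estimate. Hence $T_\infty\to1$ along this ray. By Lindel\"of's theorem, the same holds along the positive real axis. Theorem~\ref{thm:liouville} now says that $T_\infty\equiv1$, which contradicts $\Theta_0>0$.
\end{proof}

\subsection{The inner limit}
We are ready to finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Propositions~\ref{prop:flat} and~\ref{prop:continuation}, the function $T/q^2$ extends to $\W_{R_0}$. Likewise, it extends to the mirror image of $\W_{R_0}$. Both extensions solve \eqref{eq:N} along the segment $i[R_0,b]$, with the same value at $ib$, and so they agree there. Thus $N$ is holomorphic in the strip $R_0<\im\tau<b$. In the variable $x\coloneqq-i\tau$, these strips exhaust the half-plane $\re x>R_0$, and \eqref{eq:N} becomes
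    \begin{equation}
        \label{eq:x}
        N-1+NN_x=\tilde aN^2+O(\abs{Z'-1}),\qquad\tilde a\coloneqq-iA=-(\log q^2)_x.
    \end{equation}

    We will choose numbers $\tilde\mu\le1$ with $\mu\lesssim\tilde\mu$. By \eqref{eq:A}, a subsequence of $\tilde a/\tilde\mu$ then converges locally uniformly to a holomorphic function $a$. We identify $a$ from the values of $q$ for real $x$, which correspond to the axis above the vortex. Put $\tilde\beta\coloneqq h-\beta$ and $d_0\coloneqq\min(\beta,\tilde\beta)$. There are three cases.

    \emph{Case 1: $gd_0^3/\gamma^2\to\infty$.} Take $\tilde\mu=1$. At a height $s\le d_0/2$ above the vortex, \eqref{eq:q} gives $q=-\gamma/(2\pi s)+O(\gamma/d_0)$. For $s=o(d_0)$ we thus have $x=(1+o(1))4\pi^2gs^3/(3\gamma^2)$, and this covers every bounded range of $x$. In the limit $q^2$ is proportional to $x^{-2/3}$, and
    \[
        a(x)=\frac2{3x}=\int_0^\infty e^{-xt}\alpha(t)\,dt,\qquad\alpha(t)=\frac23.
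    \]

    If we are not in Case 1, then $h=\pi$ and $\tilde\beta\to0$, because $\varepsilon\to0$. Then \eqref{eq:nearbed} holds, and $\tilde\lambda\coloneqq g\tilde\beta/c^2$ is bounded. At the height $\tilde\beta s$ above the bed, with $s>1$, we obtain from \eqref{eq:q} that
    \begin{equation}
        \label{eq:pair}
        0<\frac qc-1\lesssim\frac1{s^2-1},\qquad\frac qc-1=\frac{4+o(1)}{s^2-1}\quad\text{if }\tilde\beta s\to0.
    \end{equation}
    Moreover $x=\tilde\lambda\int_1^s(c/q)^2\,ds$. For bounded $x$ we do have $\tilde\beta s\to0$, since $c^2/g\to0$. The first bound in \eqref{eq:pair} also shows that
    \[
        \lambda=\tilde\lambda+\tilde\lambda\int_1^{\pi/\tilde\beta}\left(1-\frac{c^2}{q^2}\right)ds\lesssim\tilde\lambda.
    \]

    \emph{Case 2: $\tilde\lambda\to\lambda_0>0$.} Take $\tilde\mu=1$, and let $V(s)\coloneqq(1+4/(s^2-1))^2$. In the limit we have $ds/dx=V(s)/\lambda_0$ and $a=-V'(s)/\lambda_0$. Both $V$ and $a$ are power series in $1/s$ with nonnegative coefficients, convergent for $s>1$. This class is preserved by $-d/dx=-\lambda_0^{-1}V\,d/ds$, so $a$ is completely monotone. By Bernstein's theorem \cite[Chapter IV]{Wid41}, it is the Laplace transform of a nonnegative measure. Since $V=1+O(s^{-2})$, the function $x-\lambda_0s$ is holomorphic at $s=\infty$. Hence $a$ is holomorphic, and zero, at $x=\infty$. The measure therefore has a density $\alpha\ge0$ that is entire, of exponential type, and not identically zero.

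    \emph{Case 3: $\tilde\lambda\to0$.} Take $\tilde\mu=\tilde\lambda^2$. For fixed $x>0$ we have $\tilde\lambda s\to x$, so that $\tilde\mu^{-1}\log(q^2/c^2)\to8/x^2$ by \eqref{eq:pair}. Thus $a(x)=16/x^3$, which is the Laplace transform of $\alpha(t)=8t^2$. We also note that $\delta/\tilde\mu\lesssim(c^2/g)^3\to0$, by \eqref{eq:nearbed}.

    In all three cases, both $\psi-\zeta_0$ and $\psi'=q^2/g$ are $o(\beta)$ for fixed real $x>R_0$. As $A$ is bounded on $\W_{R_0}$, the same is true uniformly on bounded subsets of $\W_{R_0}$. On such subsets, $Z'-1=o(\tilde\mu)$. This follows from Proposition~\ref{prop:weak} in Cases 1 and 2, and from \eqref{eq:lower} in Case 3. The integral in \eqref{eq:Nbound} is consequently $o(\tilde\mu)$ for bounded $\tau$: In Cases 1 and 2 we use dominated convergence, while in Case 3 the rays have bounded length. We conclude that
    \[
        \abs*{\frac{N-1}{\tilde\mu}}\lesssim\frac1{\abs x}+o(1)
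    \]
    locally uniformly in $\re x>R_0$. A subsequence of $(N-1)/\tilde\mu$ converges to a holomorphic function $n=O(1/\abs x)$. By \eqref{eq:x}, it solves
    \[
        n+(1+\mu_0n)n'=a(1+\mu_0n)^2,
    \]
    where $\mu_0=1$ in Cases 1 and 2, and $\mu_0=0$ in Case 3. In each case $\alpha(1)+\mu_0(\alpha*\alpha)(1)>0$. Theorem~\ref{thm:laplace} says that there is no such function, and this contradiction completes the proof.
\end{proof}

\begin{remark}
    The proof does not provide a value for $\varepsilon_0$, and we do not know whether a strong vortex can be carried by a subcritical wave. Nor do we treat several vortices. The formal calculations in \cite{ST23} indicate that their contributions can cancel at special speeds.
\end{remark}

\section{Further results for infinite depth}
\label{sec:deep}

In this section $h=\infty$. We call a solution \emph{bounded} if $Z'$ and $\im(Z-\zeta)$ are bounded, and $f$ is bounded away from the vortices. The surface of such a solution may have ripples of any steepness at infinity. The constant $\varepsilon_0$ may change from one theorem to the next.

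\begin{theorem}[Waves without decay]
    \label{thm:nodecay}
    There is a universal constant $\varepsilon_0>0$ such that \eqref{eq:kinematic}--\eqref{eq:vorticity} has no bounded solution with $\gamma^2\le\varepsilon_0gd^3$.
\end{theorem}
\begin{proof}
    Boundedness is enough for \eqref{eq:rep}, and for \eqref{eq:q} to hold with some real constant $c$. Proposition~\ref{prop:weak} then gives $c>0$. The rest of the proof for $h=\infty$ uses only these formulas, \eqref{eq:T} and \eqref{eq:koebe}.
\end{proof}

The obstruction is not an artifact of the point vortex model. Suppose that the vorticity is instead of one sign, has total mass $-\gamma$, and is supported in a disk of radius $\rho<d$ about $z_0$. Then $f$ is holomorphic outside this disk. For any steady solution of the Euler equations, the balance of momentum gives Blasius' identity
\begin{equation}
    \label{eq:blasius}
    \oint f^2\,dz=0
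\end{equation}
around the disk. This replaces \eqref{eq:vorticity}, and we will use nothing else about the core.

\begin{theorem}[Concentrated vortices]
    There is a universal constant $\varepsilon_0>0$ such that there is no bounded solution of this kind with
    \[
        g\rho^3/\varepsilon_0\le\gamma^2\le\varepsilon_0gd^3.
    \]
\end{theorem}
\begin{proof}
    Consider a sequence with $g\rho^3/\gamma^2\to0$ and $\gamma^2/(gd^3)\to0$, scaled so that $\beta=\gamma=1$. By Koebe's theorem, the preimage of the core lies within a distance $O(\rho')$ of $\zeta_0=-i$, where $\rho'\coloneqq\rho/\abs{Z_0'}\to0$. By Liouville's theorem, $\tilde q\coloneqq(f\circ Z)Z'$ is a real constant $\tilde c$ plus an average of the fields of unit vortices in this preimage and of their mirror images. Thus
    \begin{equation}
        \label{eq:qtilde}
        \tilde q=\tilde c-\frac1{\pi(\zeta^2+1)}+O\left(\frac{\rho'}{\abs{\zeta+i}^2}\right)\qquad\text{for }\abs{\zeta+i}\ge C\rho',\ \im\zeta\le\tfrac12.
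    \end{equation}
    Inserting this in \eqref{eq:blasius}, integrated over $\abs{\zeta+i}=1/2$, we find that $4\pi\tilde c=1+e+o(1)$. Lemma~\ref{lem:interior} and Proposition~\ref{prop:weak} now hold with $\tilde q$ in place of $q$. In particular $Z_0'\to1$, $e\to0$ and $g\to\infty$.

    By \eqref{eq:qtilde}, the function $\tilde q$ has two simple real zeros, which are within $O(\rho)$ of those of its main part. After translating $\zeta$ by $O(\rho)$, we can choose $c=\tilde c+O(\rho)$ so that $q\coloneqq c-1/(\pi(\zeta^2+1))$ has exactly the same two zeros. Then $\varrho\coloneqq(\tilde q/q)^2$ is holomorphic near the real axis, and
    \[
        \abs{\varrho-1}\lesssim\rho\left(1+\frac1{\abs{\zeta+i}}\right)\qquad\text{for }\abs{\zeta+i}\ge C\rho,\ \im\zeta\le\tfrac12.
    \]
    Define $\tau$, $\psi$ and $N$ using $q$. Since $\abs{\zeta+i}\gtrsim g^{-1/3}$ on $\psi(\W_1)$, and $g\rho^3\to0$, we have $\varrho\to1$ uniformly on $\W_1$ and its mirror image.

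    The only change in \eqref{eq:N} is that $1/Z'$ becomes $\varrho/Z'$, which adds a term $o(1)$ to $F$, and to \eqref{eq:Nbound} and \eqref{eq:x}. Equation \eqref{eq:action} is unaffected. In the proof of Lemma~\ref{lem:blowup} we take $\hat q(w)=\tilde q(\xi_1+\ell w)/q(\xi_1)$, which still tends to one. The proof of Theorem~\ref{thm:main} therefore applies, with $c>0$ and in Case 1.
\end{proof}

We finish with the periodic waves of \cite{SWZ13}, whose leading-order terms were computed in \cite[Section 6]{Var16}. Here $Z-\zeta$ and $f$ have period $2\pi L$, and \eqref{eq:vorticity} holds at each point of $z_0+2\pi L\Z$. Periodicity is usually enough to avoid resonance for most speeds, but for long waves it does not help.

\begin{theorem}[Periodic waves]
    Suppose that $\cosh(1/L)<2$. There is $\varepsilon_0=\varepsilon_0(L)>0$ such that there is no bounded periodic solution with $d=1$ and $\gamma^2\le\varepsilon_0g$.
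\end{theorem}
\begin{proof}
    Consider a sequence with $\gamma^2/g\to0$, and let constants depend on $L$. In place of \eqref{eq:q} we have
    \[
        q=c-\frac{\gamma}{2\pi L}\frac{\sinh(\beta/L)}{\cosh(\beta/L)-\cos(\zeta/L)},\qquad c=\frac\gamma{4\pi}\left(\frac{\coth(\beta/L)}L+e\right).
    \]
    Thus $\sup_\R\abs q\lesssim\gamma(1+1/\beta)$, and the proof of Lemma~\ref{lem:interior} gives $\abs{Z'-1}^3\lesssim\sup_\R q^2/(g\sigma)$. Since $1/\beta\le4\abs{Z_0'}$, we first obtain $Z_0'\to1$, and then $\abs{Z'-1}\le o(1)\sigma^{-1/3}$. Integrating this, we see that $\beta\to d=1$. Hence \eqref{eq:lipschitz} and the conclusions of Propositions~\ref{prop:weak} and~\ref{prop:slow} hold.

    At the zeros of $q$, the value of $\cos(\zeta/L)$ tends to
    \[
        \frac{2-\cosh^2(1/L)}{\cosh(1/L)},
    \]
    which lies in $(-1,1)$ by assumption. So there are two simple zeros $\pm\xi_*$ per period, both on the surface. Let $\Sigma_+$ be the half-period $0<\xi<\pi L$, in which $\im q<0$. Its right side is a trajectory of $-iq^2/g$, and cannot be crossed. Lemma~\ref{lem:phase} therefore holds with $\lambda=\infty$, and the rest of the proof is again that for $c>0$ and Case 1.
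\end{proof}

\appendix
\section{}
\label{app}

This appendix contains the two results on which the limits in Section~\ref{sec:nonexistence} founder. The first says that an irrotational wave on infinite depth cannot die out on one side. It is closely related to the theorems in \cite{Hur12,IT20}, but assumes nothing on the other side. We write $w=\xi-i\sigma$.

\begin{definition}[Limit flow]
    \label{def:limit}
    Let $T\colon\R\to[0,\infty)$ be such that $T^{3/2}$ is Lipschitz, and put
    \begin{equation}
        \label{eq:W}
        W(w)\coloneqq1+\frac1{2\pi}\int_\R\frac{T(t)-1}{(t-w)^2}\,dt,\qquad\sigma>0.
    \end{equation}
    We call $(T,W)$ a \emph{limit flow} if $W$ has no zeros, and the Poisson integral $U$ of $(T-1)^2/4$ is finite and satisfies $\abs{\nabla U}=\abs{W-1}^2/\abs W$.
\end{definition}

Any constant may be subtracted in the numerator in \eqref{eq:W}. Subtracting $T(\xi)$ shows that $\abs{W-1}=O(\sigma^{-1/3})$, uniformly in $\xi$.

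\begin{theorem}[One-sided Liouville theorem]
    \label{thm:liouville}
    If $(T,W)$ is a limit flow and $T(t)\to1$ as $t\to+\infty$, then $T\equiv1$.
\end{theorem}
\begin{proof}
    Suppose not, so that $U>0$. The Poisson kernel is $P_w(t)=\sigma/(\pi\abs{t-w}^2)$, and the Cauchy--Schwarz inequality gives
    \[
        \abs{W-1}\le\frac1{2\sigma}\int_\R P_w\abs{T-1}\,dt\le\frac{\sqrt U}\sigma.
    \]
    Hence $\abs{\nabla\log U}\le2/\sigma^2$ for large $\sigma$. It follows that $U(re^{-i\varphi})$ has a limit $U_\infty\in(0,\infty)$ as $r\to\infty$, which is the same for all $\varphi\in(0,\pi/2]$.

    The contribution to $U(re^{-i\varphi})$ from $t>0$ tends to zero by assumption. For $t<0$ we have $P_{re^{-i\varphi}}(t)\le\sin\varphi\,P_{-ir}(t)$. Thus $U_\infty\le U_\infty\sin\varphi$, which is impossible for $\varphi<\pi/2$.
\end{proof}

The second result expresses that a Stokes constant does not vanish. Convolutions are taken over $[0,t]$.

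\begin{theorem}[The inner equation]
    \label{thm:laplace}
    Let $\mu_0\ge0$, and let $a$ be the Laplace transform of a continuous, exponentially bounded function $\alpha\ge0$ with $\alpha(1)+\mu_0(\alpha*\alpha)(1)>0$. Then
    \[
        n+(1+\mu_0n)n'=a(1+\mu_0n)^2
    \]
    has no solution that is holomorphic and $O(1/\abs x)$ in a half-plane $\re x>R$.
\end{theorem}
\begin{proof}
    By the Paley--Wiener theorem, such a solution is the Laplace transform of a function $\phi$ that is square integrable on bounded subsets of $[0,\infty)$. Since $nn'=(n^2)'/2$, the equation becomes
    \begin{equation}
        \label{eq:volterra}
        (1-t)\phi=\alpha+2\mu_0\,\alpha*\phi+\mu_0^2\,\alpha*\phi*\phi+\frac{\mu_0t}2\,\phi*\phi.
    \end{equation}
    The right-hand side is continuous on $[0,\infty)$, so $\phi$ is continuous on $[0,1)$. On that interval, \eqref{eq:volterra} is a Volterra equation with real coefficients. Its continuous solution is unique, and therefore real.

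    Let $\phi_-$ be the negative part of $\phi$. Every negative contribution to the right-hand side contains a factor $\phi_-$. On any compact subinterval of $[0,1)$ we thus have $\phi_-(t)\le C\int_0^t\phi_-$, and so $\phi_-=0$ by Gr\"onwall's inequality. Then \eqref{eq:volterra} gives $\phi\ge\alpha$ on $[0,1)$. At $t=1$ the right-hand side is therefore at least $\alpha(1)+2\mu_0(\alpha*\alpha)(1)>0$. Hence $\phi$ grows like $1/(1-t)$ as $t\uparrow1$, and is not square integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT81} C.~J. Amick and J.~F. Toland, \emph{On solitary water-waves of finite amplitude}, Arch. Rational Mech. Anal. \textbf{76} (1981), 9--95.

\bibitem{Bab87} K.~I. Babenko, \emph{Some remarks on the theory of surface waves of finite amplitude}, Soviet Math. Dokl. \textbf{35} (1987), 599--603.

\bibitem{CV06} S.~J. Chapman and J.-M. Vanden-Broeck, \emph{Exponential asymptotics and gravity waves}, J. Fluid Mech. \textbf{567} (2006), 299--326.

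\bibitem{CVWW25} R.~M. Chen, K.~Varholm, S.~Walsh, and M.~H. Wheeler, \emph{Vortex-carrying solitary gravity waves of large amplitude}, Comm. Math. Phys. (2025), arXiv:2404.08074.

\bibitem{CWW19} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Existence, nonexistence, and asymptotics of deep water solitary waves with localized vorticity}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 595--633.

\bibitem{CCK06} O.~Costin, R.~D. Costin, and M.~Kohut, \emph{Rigorous bounds of Stokes constants for some nonlinear ODEs at rank one irregular singularities}, arXiv:math/0608316.

\bibitem{DZ26} L.~Du and C.~Zou, \emph{Capillary-gravity water waves with compactly supported vorticity I: Local constructions and regular drift} (2026), arXiv:2610.39149.

\bibitem{Hur12} V.~M. Hur, \emph{No solitary waves exist on 2D deep water}, Nonlinearity \textbf{25} (2012), 3301--3312.

\bibitem{IT20} M.~Ifrim and D.~Tataru, \emph{No solitary waves in 2D gravity and capillary waves in deep water}, Nonlinearity \textbf{33} (2020), 5457--5476.

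\bibitem{KLW21} V.~Kozlov, E.~Lokharu, and M.~H. Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 535--552.

\bibitem{KS91} M.~D. Kruskal and H.~Segur, \emph{Asymptotics beyond all orders in a model of crystal growth}, Stud. Appl. Math. \textbf{85} (1991), 129--181.

\bibitem{Le19} H.~Le, \emph{On the existence and instability of solitary water waves with a finite dipole}, SIAM J. Math. Anal. \textbf{51} (2019), 4074--4104.

\bibitem{Lew52} H.~Lewy, \emph{A note on harmonic functions and a hydrodynamical application}, Proc. Amer. Math. Soc. \textbf{3} (1952), 111--113.

\bibitem{McL84} J.~B. McLeod, \emph{The Froude number for solitary waves}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{97} (1984), 193--197.

\bibitem{Ogi68} T.~F. Ogilvie, \emph{Wave resistance: the low speed limit}, Technical report, University of Michigan, 1968.

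\bibitem{Pom92} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{SWZ13} J.~Shatah, S.~Walsh, and C.~Zeng, \emph{Travelling water waves with compactly supported vorticity}, Nonlinearity \textbf{26} (2013), 1529--1564.

\bibitem{ST23} J.~Shelton and P.~H. Trinh, \emph{Exponential asymptotics and the generation of free-surface flows by submerged line vortices}, J. Fluid Mech. (2023), arXiv:2210.10333.

\bibitem{SWZh26} G.~Slease, S.~Walsh, and R.~Zhong, \emph{Existence and stability of capillary-gravity wave-borne vortices} (2026), arXiv:2609.29791.

\bibitem{Sun99} S.~M. Sun, \emph{Non-existence of truly solitary waves in water with small surface tension}, Proc. Roy. Soc. London Ser. A \textbf{455} (1999), 2191--2228.

\bibitem{Var16} K.~Varholm, \emph{Solitary gravity-capillary water waves with point vortices}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 3927--3959.

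\bibitem{VWW20} K.~Varholm, E.~Wahl\'en, and S.~Walsh, \emph{On the stability of solitary water waves with a point vortex}, Comm. Pure Appl. Math. \textbf{73} (2020), 2634--2684.

\bibitem{WYZ26} Y.~Wang, S.~Yan, and M.~Zhou, \emph{Asymmetric periodic water waves in finite depth} (2026), arXiv:2609.08150.

\bibitem{Wid41} D.~V. Widder, \emph{The Laplace transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
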